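\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Steklov eigenvalues and degree sequences]{Sharp degree-sequence bounds for Steklov eigenvalues of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhan and Zhou, and also Kolbe and Spalding-Jamieson, proved that a graph of genus $g$ with boundary $B$ satisfies $\sigma_k\le Cd_{\max}(g+k)/|B|$. We replace the maximum degree by the degree sequence $d_1\ge d_2\ge\cdots$, and we find the best constant for large degrees on every closed surface. For $k\le|B|/2$ we obtain
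\[\sigma_k\le C\,\frac{d_1+\dots+d_{g+k}}{|B|},\]
which is optimal up to $C$ for every sequence of degree bounds. For graphs of maximum degree at most $d$ in a closed surface $\Sigma$, the supremum of $\sigma_k|B|$ is $(1+o(1))\Lambda_k(\Sigma)d/(2\pi)$ as $d\to\infty$, where $\Lambda_k(\Sigma)$ is the supremum of the $k$-th area-normalized Laplace eigenvalue. For planar graphs we determine the asymptotically best bound in terms of $d_1,\dots,d_{2k-1}$. In particular, the constant $8$ of Spielman and Teng becomes $4+o(1)$ for large degrees, and $4$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The classical Steklov problem}
The Steklov eigenvalues of a compact Riemannian surface $\Omega$ are the min-max values of $\int_\Omega|\nabla f|^2/\int_{\partial\Omega}f^2$. The numerator is conformally invariant, so upper bounds for them are closely tied to upper bounds for the Laplacian on closed surfaces. For a closed connected surface $\Sigma$, orientable or not, put
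\[\Lambda_k(\Sigma)=\sup_{\fg}\lambda_k(\Sigma,\fg)\Area(\Sigma,\fg),\qquad m_k(\Sigma)=\frac{\Lambda_k(\Sigma)}{2\pi},\]
where $\fg$ ranges over smooth metrics. Throughout, eigenvalues are numbered from $\lambda_1=0$. These suprema are finite (see \cite{Kar}). Hassannezhad \cite{Has} proved that
\begin{equation}\label{eq:has}
m_k(\Sigma)\le C(g+k)
\end{equation}
for orientable $\Sigma$ of genus $g$, with $C$ universal. Several exact values are known. For $k\ge2$, one has $m_k=4(k-1)$ for the sphere \cite{KNPP} and $m_k=4k-2$ for the projective plane \cite{Kar}. Also $m_2=4\pi/\sqrt3$ for the torus \cite{Nad} and $m_2=8$ in genus two \cite{NS}.

\subsection{The graph Steklov problem}
Let $G=(V,E)$ be a finite connected simple graph, and let its \emph{boundary} $B$ be a nonempty subset of $V$. For $x\in\R^V$, write $\cE(x)=\sum_{uv\in E}(x_u-x_v)^2$. The \emph{Steklov eigenvalues}
\[0=\sigma_1(G,B)\le\dots\le\sigma_{|B|}(G,B),\]
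introduced in \cite{HM,HHW}, are the eigenvalues of the quadratic form $\varphi\mapsto\min\{\cE(x):x|_B=\varphi\}$ on $\R^B$. For $B=V$ they are the Laplacian eigenvalues $\lambda_k(G)$. We write $\mathbf d=(d_v)_{v\in V}$ for the degrees and $d_{\max}=d_1\ge d_2\ge\cdots$ for their decreasing arrangement, with $d_i=0$ for $i>|V|$.

The following bounds are known.
\begin{itemize}
\item For planar graphs, $\lambda_2(G)\le 8d_{\max}/|V|$ by Spielman and Teng \cite{ST}. Lin and Zhao \cite{LZ} obtained the Steklov analogue.
\item For genus $g$, higher Laplacian and normalized Laplacian eigenvalues were bounded by Kelner, Lee, Price and Teng \cite{KLPT} and by Amini and Cohen-Steiner \cite{AC}.
\item Zhan and Zhou \cite{ZZ} proved
\begin{equation}\label{eq:ZZ}
\sigma_k(G,B)\le C\,d_{\max}\frac{g+k}{|B|}.
\end{equation}
Kolbe and Spalding-Jamieson \cite{KS} obtained the same estimate from a bound for reweighted eigenvalues.
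\end{itemize}
Inequality \eqref{eq:ZZ} leaves $C$ unspecified, and it treats every vertex as if it had maximum degree. For a wheel it gives a bound of order $k$, although $\lambda_k\le5$ for all $k<|V|$. This suggests the following question.

\begin{problem}
How large can $\sigma_k(G,B)|B|$ be, given the surface containing $G$ and bounds on the individual degrees of $G$?
\end{problem}

\subsection{The main results}
For $m>0$ and a vector $y$ with positive entries, define
\[\Phi_m(y)=\min_{t\ge0}\Big\{mt+\sum_v\frac{(y_v-t)_+^2}{y_v}\Big\}.\]
This is at most $m\max_vy_v$, and at most the sum of the $\lceil m\rceil$ largest entries of $y$ (Lemma \ref{lem:Phi}). Let $\chi_-=\max\{0,-\chi(\Sigma)\}$. Let $q(G)\le2d_{\max}$ be the largest eigenvalue of the signless Laplacian, whose quadratic form is $\sum_{uv\in E}(x_u+x_v)^2$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with boundary $B$, embedded in a closed surface $\Sigma$, and let $2\le k\le|B|$. Put $m=m_k(\Sigma)$ and $\Phi=\Phi_m(\mathbf d)$. Then
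\begin{align}
(|B|-2m)\,\sigma_k(G,B)&\le\Phi+\min\Big\{\Phi,\ 2\sqrt{3(m+\chi_-)\Phi}\Big\},\label{eq:main1}\\
|B|\,\sigma_k(G,B)&\le m\,q(G).\label{eq:main2}
\end{align}
\end{theorem}

By \eqref{eq:has}, inequality \eqref{eq:main2} contains \eqref{eq:ZZ}. Inequality \eqref{eq:main1} can be stronger than \eqref{eq:ZZ} by a factor of order $g+k$.

\begin{corollary}\label{cor:genus}
There is a universal constant $C$ such that every connected graph of genus $g$ satisfies, for $2\le k\le |B|$,
\[\sigma_k(G,B)\le C\,\frac{d_1+\dots+d_{g+k}}{|B|-k+1}.\]
\end{corollary}

A star with $k=|B|=|V|$ shows that the denominator cannot be replaced by $|B|$ in the whole range.

\begin{corollary}\label{cor:planar}
Every connected planar graph satisfies $\sigma_k(G,B)\le8(k-1)d_{\max}/|B|$ for $2\le k\le |B|$. If $|B|>8(k-1)$, then also
\[\sigma_k(G,B)\le\frac{P+4\sqrt{3(k-1)P}}{|B|-8(k-1)},\qquad\text{where }P=\sum_{i=1}^{2k-2}\Big(d_i+\frac{d_{2k-1}^2}{d_i}\Big).\]
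\end{corollary}

Here $P\le4(k-1)d_{\max}$. Our second theorem shows that these estimates are sharp, even when $B=V$.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $\delta>0$.
\begin{enumerate}[\rm(1)]
\item Let $g\ge0$, and let $D_1\ge D_2\ge\cdots$ be integers, all at least $3$. There are arbitrarily large connected graphs of genus at most $g$ with $d_i\le D_i$ for all $i$ and
\[\lambda_k(G)|V|\ge c\,(D_1+\dots+D_{g+k}),\]
where $c>0$ is universal.
\item Let $\Sigma$ be a closed surface. For every sufficiently large $d$, there are arbitrarily large connected graphs embedded in $\Sigma$ with $d_{\max}\le d$ and
\[\lambda_k(G)|V|\ge(1-\delta)\,m_k(\Sigma)\,d.\]
\item Let $\rho_1\ge\dots\ge\rho_{2k-2}\ge1$. For every sufficiently large $d$, there are arbitrarily large connected planar graphs with $d_i\le\rho_id$ for $i\le2k-2$, with $d_{2k-1}\le d$, and with
\[\lambda_k(G)|V|\ge(1-\delta)\,d\sum_{i=1}^{2k-2}\Big(\rho_i+\frac1{\rho_i}\Big).\]
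\end{enumerate}
\end{theorem}

On a fixed surface, $q(G)\le d_{\max}+O(\sqrt{d_{\max}})$ by Lemma \ref{lem:split}. So part (2) shows that the constant in \eqref{eq:main2} is optimal for every $\Sigma$ and $k$, and that
\[\lim_{d\to\infty}\frac1d\,\sup\big\{\sigma_k(G,B)|B| : G\subset\Sigma,\ d_{\max}\le d\big\}=\frac{\Lambda_k(\Sigma)}{2\pi}.\]
Part (3) shows that $P$ is asymptotically the best function of $d_1,\dots,d_{2k-1}$ in Corollary \ref{cor:planar}. We do not determine the best constant for a fixed finite $d$. For degree bounds other than those in (2) and (3), we prove optimality only up to a constant factor.

The method also applies to reweighted eigenvalues. Let $p$ be a positive probability vector on $V$. Then $\lambda_k^*(G,p)$ is the largest possible $k$-th eigenvalue of $\sum_{e=uv} w_e(x_u-x_v)^2$ relative to $\sum_v p_vx_v^2$, over all weights $w\ge0$ with $\sum_{e\ni v}w_e\le p_v$. The next result sharpens the bound $\lambda_k^*\le C(g+k)\max_vp_v$ of \cite{KS}, and the bounds of \cite{AC,ZZ} for the normalized Laplacian eigenvalues $\lambda_k^{\rm nr}$.

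\begin{corollary}\label{cor:rew}
Let $G$ be a connected graph embedded in $\Sigma$, let $2\le k\le|V|$, and put $m=m_k(\Sigma)$. Then
\[\lambda_k^*(G,p)\le2\Phi_m(p),\qquad\lambda_k^{\rm nr}(G)\le\frac{\Phi_m(\mathbf d)}{|E|}\le\frac{d_1+\dots+d_{\lceil m\rceil}}{|E|}.\]
\end{corollary}

Transferring eigenvalue bounds from surfaces to embedded graphs is the method of \cite{AC}. The idea of thickening the vertices and averaging over arcs assigned to the edges comes from \cite{ZZ}. Our construction glues round discs directly to one another, and it pays for the excess degree of a vertex with a negative mass. For this we need an eigenvalue bound for potentials of variable sign, in the spirit of Grigor'yan, Nadirashvili and Sire \cite{GNS}. The examples in Theorem \ref{thm:sharp}(2) and (3) are modelled on the sphere assemblages of Hashin and Shtrikman \cite{HS}.

Section \ref{sec:pre} collects preliminaries. Section \ref{sec:surf} builds a surface from a graph, and Section \ref{sec:transfer} proves the transfer principle. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

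\section{Preliminaries}\label{sec:pre}

\subsection{Weighted graphs and splittings}
For a graph with edge weights $w_e>0$, put $\cE(x)=\sum_{e=uv}w_e(x_u-x_v)^2$ and define $\sigma_k$ as before. The min-max principle gives two facts.
\begin{itemize}
\item If $\cE(x)<\sigma\sum_{b\in B}x_b^2$ for all nonzero $x$ in a $k$-dimensional subspace of $\R^V$, then $\sigma_k<\sigma$.
\item The inequality $\cE(x)\ge\sigma_k\sum_{b\in B}x_b^2$ holds on a subspace of codimension $k-1$.
\end{itemize}

A \emph{splitting} assigns a number $a_{v,e}>0$ to each incident pair $v\in e$ so that
\[\frac1{a_{u,e}}+\frac1{a_{v,e}}\le\frac1{w_e}\qquad(e=uv).\]
The \emph{load} of $v$ is $L_v=\sum_{e\ni v}a_{v,e}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
w_e(x_u-x_v)^2\le a_{u,e}(x_u-z)^2+a_{v,e}(x_v-z)^2\qquad\text{for all }z\in\R.
\end{equation}
Taking $z=0$ gives $\cE(x)\le\sum_vL_vx_v^2$, and hence $\sigma_k\le\max_vL_v$. For unit weights, the same argument with $x_u+x_v$ in place of $x_u-x_v$ gives $q(G)\le\max_vL_v$.

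The choice $a_{v,e}=2w_e$ is the \emph{even splitting}. We need two others. The use of orientations in (2) is borrowed from Hayes \cite{Hay}.

\begin{lemma}\label{lem:split}
Let $G\subset\Sigma$ be a connected simple graph with unit weights and at least one edge.
\begin{enumerate}[\rm(1)]
\item There is a splitting with $L_v=q(G)$ for all $v$.
\item There are integers $o_v\ge0$ with $\sum_v(o_v-3)_+\le3\chi_-$ such that, for each $\eta>0$, some splitting has $L_v\le(1+\eta)d_v+o_v/\eta$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y>0$ be a Perron eigenvector of the signless Laplacian. For $e=uv$, put $a_{v,e}=(y_u+y_v)/y_v$.

(2) By Euler's formula, a subgraph with $n$ vertices has at most $3n+3\chi_-$ edges. By the defect form of Hall's theorem, all but at most $3\chi_-$ edges can be assigned to one of their ends so that no vertex receives more than three. Assign each remaining edge to either end, and let $o_v$ count the edges assigned to $v$. Put $a_{v,e}=1+1/\eta$ if $e$ is assigned to $v$, and $a_{v,e}=1+\eta$ otherwise.
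\end{proof}

\subsection{The function $\Phi_m$}
Let $\Theta_m$ be the set of vectors $\theta$ of the form $\theta_v=\alpha_v-\alpha_v^2/4$, where $0\le\alpha_v\le2$ and $\sum_v\alpha_v\le m$. Every $\theta\in\Theta_m$ satisfies
\begin{equation}\label{eq:theta}
0\le\theta_v\le1,\qquad\sum_v\theta_v\le m.
\end{equation}

\begin{lemma}\label{lem:Phi}
We have $\Phi_m(y)=\max_{\theta\in\Theta_m}\sum_v\theta_vy_v$. In particular, $\Phi_m$ is homogeneous of degree one, and $\Phi_m(y)$ is at most both $m\max_vy_v$ and the sum of the $\lceil m\rceil$ largest entries of $y$.
\end{lemma}

\begin{proof}
For $y>0$ and $t\ge0$,
\[\max_{0\le\alpha\le2}\big\{y(\alpha-\alpha^2/4)-t\alpha\big\}=\frac{(y-t)_+^2}{y}.\]
The formula is therefore Lagrange duality for a concave maximization with the linear constraint $\sum\alpha_v\le m$. The two bounds follow from \eqref{eq:theta}.
\end{proof}

\subsection{Potentials of variable sign}
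A \emph{rough metric} on $\Sigma$ is a measurable Riemannian metric that is uniformly equivalent to a smooth one. The reduction from signed to nonnegative potentials goes back to \cite{GNS}. We give a direct proof that preserves the constant.

\begin{lemma}\label{lem:signed}
Let $\fg$ be a rough metric on $\Sigma$. Let $W$ be a bounded measurable function, of any sign, with $\int W\,dA_\fg>\Lambda_k(\Sigma)$. Then
\[Q(f)=\int_\Sigma\big(|\nabla f|^2-Wf^2\big)\,dA_\fg\]
is nonpositive on a $k$-dimensional subspace of $H^1(\Sigma)$.
\end{lemma}

\begin{proof}
Suppose first that $\fg$ and $W$ are smooth. For $r>2$, the functional $J(u)=Q(u)+\frac2r\int|u|^r$ is coercive on $H^1(\Sigma)$ and negative on small nonzero constants. It therefore has a nonzero minimizer $u\ge0$, which solves
\[-\Delta u=Wu-u^{r-1}.\]
By elliptic regularity and the strong maximum principle, $u$ is smooth and positive. Evaluating the equation at a maximum point gives $u\le K_r:=\|W\|_\infty^{1/(r-2)}$. Multiplying the equation by $u$ gives
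\[\int u^r=-Q(u)\ge-J(u)\ge-J(1)=\int W-\frac2r\Area(\Sigma,\fg).\]
Since $K_r\to1$ as $r\to\infty$, we can fix $r$ with $\int u^r>K_r^2\Lambda_k(\Sigma)$.

Let $F$ be spanned by the first $k$ eigenfunctions of the metric $u^r\fg$, whose area is $\int u^r$. For $f\in F$, integration by parts and conformal invariance give
\[Q(uf)=\int u^2|\nabla f|^2-\int u^rf^2\le\Big(\frac{K_r^2\Lambda_k(\Sigma)}{\int u^r}-1\Big)\int u^rf^2\le0.\]
So $uF$ is the required subspace.

In general, choose smooth $\fg_j\to\fg$ and $W_j\to W$ almost everywhere, with the $\fg_j$ uniformly equivalent to $\fg$ and the $W_j$ uniformly bounded. The smooth case applies for large $j$. In each resulting subspace, choose a basis that is orthonormal in $L^2(dA_\fg)$. These bases are bounded in $H^1$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to $k$ orthonormal functions. By weak lower semicontinuity of the energy, $Q\le0$ on the span of the limits.
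\end{proof}

\section{From graphs to surfaces}\label{sec:surf}

\subsection{Thickening a graph by discs}
Let $\D$ be the closed unit disc. For $f\in H^1(\D)$, let $\langle f\rangle$ be the mean of the trace of $f$ on $\partial\D$, and put $\Var f=\langle f^2\rangle-\langle f\rangle^2$.

\begin{lemma}\label{lem:thick}
Let $G\subset\Sigma$ be a weighted simple graph with a splitting, and let $A_v>L_v$ for all $v$. There are a rough metric on $\Sigma$ and bi-Lipschitz embeddings $\iota_v:\D\to\Sigma$ with the following properties. The images have disjoint interiors, and each $\iota_v$ pulls the metric back to the Euclidean one. For all $f\in H^1(\Sigma)$ and $x\in\R^V$, the functions $f_v=f\circ\iota_v$ satisfy
\begin{equation}\label{eq:thick}
\cE(x)\le\sum_vA_v\big\langle(f_v-x_v)^2\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Take a closed regular neighbourhood of $G$ with piecewise smooth boundary, and cut it across the middle of each edge. This gives closed discs $U_v$ such that $U_u\cap U_v$ is an arc $J_e$ if $e=uv$ is an edge, and is empty otherwise.

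Since $L_v<A_v$, we can choose disjoint closed arcs $I_{v,e}\subset\partial\D$ of lengths $2\pi a_{v,e}/A_v$, in the cyclic order of the edges at $v$. Choose a bi-Lipschitz map $\partial\D\to\partial U_v$ that takes each $I_{v,e}$ onto $J_e$ with constant speed, and extend it to a bi-Lipschitz map $\iota_v:\D\to U_v$. Give $U_v$ the image of the Euclidean metric, and use a fixed smooth metric on the rest of $\Sigma$.

For $e=uv$, the mean of $f_u$ on $I_{u,e}$ equals the mean of $f_v$ on $I_{v,e}$. Call it $z_e$. Jensen's inequality gives
\[\sum_{e\ni v}a_{v,e}(x_v-z_e)^2\le A_v\big\langle(f_v-x_v)^2\big\rangle.\]
Now apply \eqref{eq:split} with $z=z_e$ and sum over the edges.
\end{proof}

\subsection{Local estimates}
If $\varphi$ has no zero on $[a,b]$, completing the square gives
\begin{equation}\label{eq:picone}
\int_a^b\Big(|u'|^2+\frac{\varphi''}{\varphi}|u|^2\Big)\,ds\ge\Big[\frac{\varphi'}{\varphi}|u|^2\Big]_a^b.
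\end{equation}
We use this with $\varphi=\tanh s$, for which $\varphi''/\varphi=-2\sech^2s$, and with $\varphi=\sech s$, for which $\varphi''/\varphi=1-2\sech^2s$. In the next lemma, $W_\gamma$ is twice the area density of a spherical cap of angular radius $\arccos\gamma$.

\begin{lemma}\label{lem:cap}
For each $0<\gamma\le1$ there is a bounded function $W_\gamma$ on $\D$ with $\frac1{2\pi}\int_\D W_\gamma=2(1-\gamma)$ such that, for all $f\in H^1(\D)$,
\[\frac1{2\pi}\int_\D\big(|\nabla f|^2-W_\gamma f^2\big)\ge\gamma\Var f-\frac{1-\gamma^2}{\gamma}\langle f\rangle^2.\]
\end{lemma}

\begin{proof}
Put $W_\gamma(z)=8b/(1+b|z|^2)^2$, where $b=(1-\gamma)/(1+\gamma)$. Its integral is as stated. By density and continuity, we may assume that $f$ is smooth and $\gamma<1$.

Let $\tanh s_0=\gamma$, write $z=e^{s_0-s+i\vartheta}$, and expand $f=\sum_nu_n(s)e^{in\vartheta}$. The left side of the inequality equals
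\[\sum_n\int_{s_0}^\infty\big(|u_n'|^2+(n^2-2\sech^2s)|u_n|^2\big)\,ds.\]
By \eqref{eq:picone} with $\varphi=\tanh$, the term $n=0$ is at least $-\gamma^{-1}(1-\gamma^2)|u_0(s_0)|^2$. By \eqref{eq:picone} with $\varphi=\sech$, each term with $n\ne0$ is at least $\gamma|u_n(s_0)|^2$. The boundary terms at infinity vanish, because $u_0$ is bounded and $u_n\to0$ for $n\neq0$. Parseval's identity finishes the proof.
\end{proof}

We also need to spread a mass on $\partial\D$ over a thin annulus. Let $\mathcal A_\varepsilon=\{1-\varepsilon<|z|<1\}$. For $\varepsilon<1/2$, integrating $\partial_{|z|}(f^2)$ along radii and using $H^1\subset L^4$ gives
\begin{equation}\label{eq:collar}
\Big|\langle f^2\rangle-\frac1{|\mathcal A_\varepsilon|}\int_{\mathcal A_\varepsilon}f^2\Big|\le C\int_{\mathcal A_\varepsilon}|f||\nabla f|\le C'\varepsilon^{1/4}\|f\|_{H^1(\D)}^2.
\end{equation}

\section{The transfer principle}\label{sec:transfer}

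\begin{theorem}\label{thm:transfer}
Let $G\subset\Sigma$ be a weighted simple graph with a splitting. Let $k\ge2$ and $m=m_k(\Sigma)$. Suppose that $A_v>L_v$ and $0\le\mu_v<A_v$ for all $v$, and put
\[\tilde\mu_v=\frac{A_v\mu_v}{A_v-\mu_v},\qquad M_v=A_v+\tilde\mu_v=\frac{A_v^2}{A_v-\mu_v}.\]
If $\sum_v\tilde\mu_v>\Phi_m(M)$, then $\cE(x)-\sum_v\mu_vx_v^2$ is negative definite on a $k$-dimensional subspace of $\R^V$.
\end{theorem}

\begin{proof}
By hypothesis there is $t>0$ with
\begin{equation}\label{eq:t}
\sum_v\Big(\tilde\mu_v-\frac{(M_v-t)_+^2}{M_v}\Big)>mt.
\end{equation}
Take the metric and the discs of Lemma \ref{lem:thick}. For $f\in H^1(\Sigma)$, define $x=x(f)$ by
\[x_v=\frac{A_v}{A_v-\mu_v}\langle f_v\rangle.\]
Then \eqref{eq:thick} gives
\begin{equation}\label{eq:step1}
\cE(x)-\sum_v\mu_vx_v^2\le\sum_v\big(A_v\Var f_v-\tilde\mu_v\langle f_v\rangle^2\big).
\end{equation}

Put $\gamma_v=\min\{1,t/M_v\}$ and $\beta_v=M_v(1-\gamma_v^2)-\tilde\mu_v$. Multiply the inequality of Lemma \ref{lem:cap} by $M_v\gamma_v$, and add $\beta_v\langle f_v^2\rangle$ to both sides. Since $M_v\gamma_v\le t$, we get
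\begin{equation}\label{eq:step2}
A_v\Var f_v-\tilde\mu_v\langle f_v\rangle^2\le\frac t{2\pi}\int_\D|\nabla f_v|^2-\int_\D f_v^2\,d\nu_v,
\end{equation}
where $\nu_v$ is the signed measure defined by
\[\int_\D \phi\,d\nu_v=\frac{M_v\gamma_v}{2\pi}\int_\D W_{\gamma_v}\phi-\beta_v\langle\phi\rangle.\]
Its total mass is
\[2M_v\gamma_v(1-\gamma_v)-\beta_v=\tilde\mu_v-M_v(1-\gamma_v)^2=\tilde\mu_v-\frac{(M_v-t)_+^2}{M_v}.\]
Let $\nu=\sum_v(\iota_v)_*\nu_v$. By \eqref{eq:t}, we have $\nu(\Sigma)>\frac t{2\pi}\Lambda_k(\Sigma)$. By \eqref{eq:step1} and \eqref{eq:step2},
\begin{equation}\label{eq:step3}
\cE(x)-\sum_v\mu_vx_v^2\le\frac t{2\pi}\int_\Sigma|\nabla f|^2-\int_\Sigma f^2\,d\nu.
\end{equation}

Choose $\delta>0$ with $\nu(\Sigma)-\delta\Area(\Sigma)>(\frac t{2\pi}+\delta)\Lambda_k(\Sigma)$. By \eqref{eq:collar}, there is a bounded function $W$ with $\int W=\nu(\Sigma)$ and
\[\Big|\int f^2\,d\nu-\int Wf^2\Big|\le\frac\delta2\|f\|_{H^1}^2\qquad\text{for all }f\in H^1(\Sigma).\]
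Apply Lemma \ref{lem:signed} to $(W-\delta)/(\frac t{2\pi}+\delta)$. It gives a $k$-dimensional space $F$ on which
\[\frac t{2\pi}\int|\nabla f|^2-\int Wf^2\le-\delta\|f\|_{H^1}^2.\]
Hence the right side of \eqref{eq:step3} is negative for all nonzero $f\in F$. So the linear map $f\mapsto x(f)$ is injective on $F$, and its image is the required subspace.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\sigma<\sigma_k(G,B)$. Put $\mu_v=\sigma$ on $B$ and $\mu_v=0$ elsewhere. The conclusion of Theorem \ref{thm:transfer} then fails. So for every splitting and every admissible choice of the $A_v$,
\begin{equation}\label{eq:key}
\sum_v\tilde\mu_v\le\Phi_m(M).
\end{equation}

To prove \eqref{eq:main1}, take $A_v=L_v+\sigma$, and let $\theta\in\Theta_m$ attain $\Phi_m(M)$ in Lemma \ref{lem:Phi}. Then \eqref{eq:key} reads $\sum_v(1-\theta_v)\tilde\mu_v\le\sum_v\theta_vA_v$. Since $\tilde\mu_v\ge\mu_v$, the inequalities \eqref{eq:theta} give
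\[\sigma(|B|-m)\le\sum_v\theta_vL_v+m\sigma.\]
For the even splitting, $\sum_v\theta_vL_v\le2\Phi$. For the splitting of Lemma \ref{lem:split}(2),
\[\sum_v\theta_vL_v\le(1+\eta)\Phi+\frac1\eta\sum_v\theta_vo_v\le(1+\eta)\Phi+\frac{3(m+\chi_-)}\eta.\]
Take $\eta=\sqrt{3(m+\chi_-)/\Phi}$ and let $\sigma\uparrow\sigma_k(G,B)$. This proves \eqref{eq:main1}.

To prove \eqref{eq:main2}, use Lemma \ref{lem:split}(1), and take $A_v=A>q(G)$ for all $v$. This is admissible because $\sigma<\sigma_k\le q(G)$. By \eqref{eq:key} and Lemma \ref{lem:Phi},
\[|B|\,\frac{A\sigma}{A-\sigma}\le m\,\frac{A^2}{A-\sigma}.\]
Thus $\sigma|B|\le mA$. Let $A\downarrow q(G)$ and $\sigma\uparrow\sigma_k(G,B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Embed $G$ in the orientable surface of genus $g$, and put $S=d_1+\dots+d_{g+k}$. By \eqref{eq:has}, the sum of the $\lceil4m\rceil$ largest degrees is $O(S)$.

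If $|B|\ge4m$, then \eqref{eq:main1} gives $\sigma_k|B|\le4\Phi=O(S)$. Suppose that $|B|<4m$. The form defining the Steklov eigenvalues takes a value at most $d_b$ on the indicator of $b\in B$. Taking its trace gives
\[(|B|-k+1)\sigma_k\le\sum_{b\in B}d_b=O(S).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
Here $m=4(k-1)$ and $\chi_-=0$. The first bound follows from \eqref{eq:main2}. Taking $t=d_{2k-1}$ in the definition of $\Phi_m$ gives
\[\Phi\le\sum_{i=1}^{2k-2}\Big(2t+\frac{(d_i-t)^2}{d_i}\Big)=P,\]
so the second bound follows from \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rew}]
Fix admissible weights, delete the edges of weight zero, and use the even splitting. Then $L_v\le2p_v$, so all eigenvalues are at most $2$. Let $\lambda\ge0$ be smaller than the $k$-th eigenvalue, and let $a>2$. Theorem \ref{thm:transfer} with $\mu_v=\lambda p_v$ and $A_v=ap_v$ forces
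\[\frac{a\lambda}{a-\lambda}\le\frac{a^2}{a-\lambda}\,\Phi_m(p).\]
Letting $a\downarrow2$ gives $\lambda\le2\Phi_m(p)$. The normalized Laplacian is the case $p_v=d_v/(2|E|)$ and $w_e=1/(2|E|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Attaching trees}
The first lemma converts Steklov examples into Laplacian examples. Its estimate for binary trees is standard, and is also used in \cite{KS}.

\begin{lemma}\label{lem:tree}
Let $G_0$ be a simple graph, and let $s_v\ge0$ be integers that do not vanish identically on any component. Suppose that $\sum_vs_vx_v^2\le K\cE(x)$ on a subspace of codimension at most $k-1$. Form $G_h$ by joining each $v$ to the roots of $s_v$ new complete binary trees of depth $h$. Then
\[\liminf_{h\to\infty}\lambda_k(G_h)|V(G_h)|\ge\frac{\sum_vs_v}{K+2}.\]
\end{lemma}

\begin{proof}
Let $n_h=2^{h+1}-1$, and consider one tree attached at $v$. For a vertex $y$ of this tree, let $\xi_0,\xi_1,\dots$ be the increments of $x$ along the path from $v$ to $y$. Then $(x_y-x_v)^2\le2\sum_j2^j\xi_j^2$. An edge in position $j$ lies on at most $2^{-j}n_h$ of these paths. So $\sum_y(x_y-x_v)^2$ is at most $2n_h$ times the energy of the tree and its attaching edge.

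Now suppose that $x|_{V(G_0)}$ lies in the given subspace. The triangle and Cauchy--Schwarz inequalities bound the sum of $x_y^2$ over all tree vertices by $(K+2)n_h\cE(x)$. The sum over $V(G_0)$ is $O(\cE(x))$, uniformly in $h$. Since $|V(G_h)|\ge n_h\sum_vs_v$, the min-max principle gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textup{(1)}]
Put $S_j=D_1+\dots+D_j$. Since $S_{g+k}\le S_g+2S_{k-1}$, it suffices to reach constant multiples of $S_{k-1}$ and of $S_g$ separately.

Let $G_0$ be a path on $k-1$ vertices, and attach $D_i-2$ trees to its $i$-th vertex. Lemma \ref{lem:tree} applies to the zero subspace with $K=0$, and gives the lower bound $S_{k-1}/6$. This also deals with $S_g$ when $g$ is bounded.

For large $g$, put $g'=\lfloor g/4\rfloor$ and $\tau=\max\{3,S_{g'}/(2g')\}$. Let $s=\lfloor\tau/3\rfloor$ and $t_i=\lfloor D_i/\tau\rfloor$. Then $\sum_{i\le g'}t_i\ge g'$, whichever term attains the maximum defining $\tau$.

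Take a cubic graph of even order $r\in\{g'-1,g'\}$ whose spectral gap is at least a universal constant \cite{HLW}. Replace each edge by $s$ paths of length three, and mark one inner vertex on each path. Suppose that $x$ has mean zero on the $r$ original vertices. Then the spectral gap bounds the sum of $x_y^2$ over the marked vertices by $K\cE(x)$, with $K$ universal.

Partition the original vertices into classes of sizes at most $t_1,\dots,t_{g'}$, and identify the vertices in each class. The preceding inequality persists, and the $i$-th class has degree at most $3st_i\le D_i$. The resulting simple graph arises from a multigraph with $3r/2\le g$ edges by adding parallel edges and subdividing. Its genus is therefore at most $g$.

Attach one tree to each marked vertex. All vertices other than the classes have degree at most $3$, so $d_i\le D_i$ for all $i$. By Lemma \ref{lem:tree}, $\lambda_2(G)|V|$ is at least a constant multiple of $rs$, and hence of $S_g$.
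\end{proof}

\subsection{From surfaces to graphs}
Let $\Omega$ be a compact Riemannian surface, possibly disconnected, with boundary circles $C_1,\dots,C_r$, where $r\ge0$. Given $\rho_1,\dots,\rho_r>0$, put
\[\cE_*(f)=\frac1{2\pi}\int_\Omega|\nabla f|^2+\sum_{i=1}^r\rho_i\Var_{C_i}f,\]
where the variances are taken with respect to normalized arclength. Let $\lambda^*$ be the $k$-th eigenvalue of $\cE_*$ relative to normalized area. Let $\widehat\Omega$ be the closed surface obtained by capping each $C_i$ with a disc.

\begin{proposition}\label{prop:real}
Suppose that $\lambda^*>0$, and let $\delta>0$. For every sufficiently large $d$, there are arbitrarily large simple graphs $G\subset\widehat\Omega$, connected within each component of $\widehat\Omega$, such that:
\begin{enumerate}[\rm(1)]
\item there are $r$ vertices of degrees at most $\rho_1d,\dots,\rho_rd$, and all other degrees are at most $d$;
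\item $\lambda_k(G)|V|\ge(1-\delta)\,d\,\lambda^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
A smooth metric can be approximated by polyhedral metrics with bi-Lipschitz constants tending to $1$. So we may assume that $\Omega$ is triangulated by finitely many Euclidean triangles $T$. Let $\varepsilon>0$ be small. Below, $C$ denotes constants that depend only on these triangles.

\medskip\noindent\textbf{Stage 1. A weighted graph.}
Fix an integer $j\ge2/\varepsilon$. Fix positive integers $b_T$ such that the ratios $b_T/|T|$ agree up to a factor $1+\varepsilon$. By Vitali's covering theorem, we can choose finitely many disjoint closed round discs in the interior of each $T$ that leave area less than $\varepsilon|T|$ uncovered.

Next subdivide every $T$ into a grid of $n^2$ congruent triangles, with $n$ large. Then each grid triangle meets at most one disc and contains none. Perturb the radii so that the circles are transverse to the grid and avoid its nodes. The \emph{cells} of $T$ are the discs and the \emph{fillers}, by which we mean the components of the grid triangles minus the discs. Mark $b_T$ of the fillers.

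For $N\ge1$, subdivide each $T$ into $N^2$ congruent triangles $\tau$. Copy the cells of $T$ into each $\tau$ by a homothety of ratio $\pm1/N$. Regard the $r$ caps of $\widehat\Omega$ as further cells. Let $H_N\subset\widehat\Omega$ be the dual multigraph. It has a vertex for each cell and an edge for each arc or segment $e$ separating two cells. Let $\ell_e$ be the length of this arc or segment, and put
\[w_e=\begin{cases}\ell_e/(2\pi R)&\text{if $e$ lies on a disc of radius $R$},\\ \rho_i\ell_e/|C_i|&\text{if $e\subset C_i$},\\ 1/100&\text{if $e$ separates two fillers}.\end{cases}\]
Let $B_N$ be the set of marked fillers.

A filler has at most six edges of the third kind. We fix $n$ so large that the following hold for all $N$:
\begin{itemize}
\item the edges of the first two kinds at any filler have total weight at most $1/(4j)$;
\item the edges of the third kind in any $\tau$ satisfy $\sum\ell_e^2\le C\varepsilon|\tau|$.
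\end{itemize}
The second condition can be met because, for large $n$, all but $2\varepsilon n^2$ of the grid triangles lie inside discs.

\medskip\noindent\textbf{Stage 2. The eigenvalues of $H_N$.}
We claim that
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\sigma_k(H_N,B_N)|B_N|\ge(1-C\varepsilon)\lambda^*.
\end{equation}
Consider functions $x=x^{(N)}$ on $H_N$ for which $\cE(x)$ and $|B_N|^{-1}\sum_{B_N}x_b^2$ are bounded. Let $u_N$ be the function on $\Omega$ that equals $x$ on each cell. Let $\hat u_N$ be continuous, affine on each $\tau$, and equal at each corner to the value of $x$ on some cell touching that corner.

Let $\omega_\tau$ be the oscillation of $u_N$ on the union of the triangles $\tau'$ that meet $\tau$. The cells in this union span a connected graph of bounded size, and its weights are bounded below independently of $N$. Hence $\sum_\tau\omega_\tau^2=O(1)$, and so
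\[\|\nabla\hat u_N\|_{L^2(\Omega)}=O(1),\qquad\|u_N-\hat u_N\|_{L^2(\Omega)}+\|u_N-\hat u_N\|_{L^2(\partial\Omega)}\to0.\]
Let $\mu$ be the probability measure that is uniform on each $T$, with $\mu(T)$ proportional to $b_T$. The same oscillation bound shows that
\[\Big(|B_N|^{-1}\sum_{B_N}x_b^2\Big)^{1/2}-\|\hat u_N\|_{L^2(\mu)}\to0.\]
Along a subsequence, $\hat u_N$ therefore converges weakly in $H^1(\Omega)$ to some $f$. Moreover, $u_N\to f$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$, and $|B_N|^{-1}\sum_{B_N}x_b^2\to\int f^2\,d\mu$.

Let $X$ be a smooth vector field supported in the interiors of the triangles $T$. Let $\cE'$ be the part of the energy carried by edges of the first and third kinds. Apply the divergence theorem on each cell, and then the Cauchy--Schwarz inequality. With $\mathbf n$ a unit normal, this gives
\[\Big(\int_\Omega u_N\operatorname{div}X\Big)^2\le\cE'(x)\sum_e\frac1{w_e}\Big(\int_eX\cdot\mathbf n\Big)^2.\]
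The arcs of a disc with centre $z$ and radius $R$ contribute to the last sum at most
\[2\pi R\oint(X\cdot\mathbf n)^2=2\pi\cdot\pi R^2\big(|X(z)|^2+o(1)\big).\]
The edges of the third kind in $\tau$ contribute at most $C\varepsilon|\tau|\max_\tau|X|^2$. So the sum is at most $(2\pi+C\varepsilon)\int|X|^2+o(1)$. Such fields $X$ are dense in $L^2$, and hence
\[\int_\Omega|\nabla f|^2\le(2\pi+C\varepsilon)\liminf\cE'(x).\]
The edges at the $i$-th cap carry energy at least $\rho_i\Var_{C_i}u_N$. Therefore
\[\cE_*(f)\le(1+C\varepsilon)\liminf\cE(x).\]

To prove \eqref{eq:liminf}, we may pass to a subsequence along which $\sigma_k(H_N,B_N)|B_N|$ converges to a finite lower limit. Apply the above to the harmonic extensions of the first $k$ Steklov eigenfunctions, orthonormal for the uniform probability measure on $B_N$, and to their linear combinations. The $k$ limits are orthonormal in $L^2(\mu)$. The measure $\mu$ agrees with normalized area up to a factor $1+\varepsilon$. So \eqref{eq:liminf} follows from the min-max principle.

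\medskip\noindent\textbf{Stage 3. A simple graph.}
Fix a large $N$, and then let $d$ be large. Replace each edge of the third kind by $\lfloor d/50\rfloor$ paths of length two. Replace each other edge $e$ by $\lfloor dw_e\rfloor$ copies of the following graph: one edge joins the disc or cap to a new vertex, and $j$ paths of length two join that vertex to the filler. Each copy has effective conductance $j/(j+2)\ge1-\varepsilon$.

The resulting graph $G_0\subset\widehat\Omega$ is simple. Discs have degree at most $d$, and the $i$-th cap has degree at most $\rho_id$. Fillers have degree at most $6d/50+d/4\le d/2$, and new vertices have degree at most $j+1$. For large $d$, each edge $e$ has been replaced by a network of conductance at least $(1-2\varepsilon)dw_e$. Hence
\[\sigma_k(G_0,B_N)\ge(1-2\varepsilon)\,d\,\sigma_k(H_N,B_N).\]

Finally, attach $s=\lfloor d/2\rfloor$ trees to each vertex of $B_N$. Lemma \ref{lem:tree}, with $K=s/\sigma_k(G_0,B_N)$, gives
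\[\liminf_{h\to\infty}\lambda_k(G_h)|V(G_h)|\ge\Big(\frac1{\sigma_k(G_0,B_N)|B_N|}+\frac2{s|B_N|}\Big)^{-1}.\]
Since $|B_N|\to\infty$, the claim \eqref{eq:liminf} shows that the right side exceeds $(1-\delta)d\lambda^*$ when $\varepsilon$ is small and $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textup{(2)}]
Apply Proposition \ref{prop:real} with $\Omega=\Sigma$ and $r=0$. Then $\lambda^*=\lambda_k(\Sigma,\fg)\Area(\Sigma,\fg)/(2\pi)$, which is arbitrarily close to $m_k(\Sigma)$ for a suitable metric $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textup{(3)}]
By decreasing $d$ slightly and increasing the $\rho_i$ in the same ratio, we may assume that every $\rho_i>1$. Define $s_i>0$ by $\tanh s_i=1/\rho_i$, and put $\beta_i=\rho_i-1/\rho_i$.

Consider the cylinder $[-s_2,s_1]\times\R/2\pi\mathbb Z$, with weights $\rho_1$ and $\rho_2$ on its ends $s=s_1$ and $s=-s_2$. Let $\nu$ be the measure $\pi^{-1}\sech^2s\,ds\,d\vartheta$, together with uniform masses $\beta_1$ and $\beta_2$ on these ends. Its total mass is
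\[\sum_{i=1}^2\Big(\frac2{\rho_i}+\beta_i\Big)=\sum_{i=1}^2\Big(\rho_i+\frac1{\rho_i}\Big).\]
For $f=\sum_nu_n(s)e^{in\vartheta}$, the $n$-th Fourier mode contributes to $\cE_*(f)-\int f^2\,d\nu$ the amount
\[\int_{-s_2}^{s_1}\big(|u_n'|^2+(n^2-2\sech^2s)|u_n|^2\big)\,ds+c_{1,n}|u_n(s_1)|^2+c_{2,n}|u_n(-s_2)|^2.\]
Here $c_{i,0}=-\beta_i$, and $c_{i,n}=\rho_i-\beta_i=\tanh s_i$ for $n\ne0$.

For $n\ne0$, this amount is nonnegative by \eqref{eq:picone} with $\varphi=\sech$. For $n=0$, it is nonnegative provided that $u_0(0)=0$. To see this, apply \eqref{eq:picone} with $\varphi=\tanh$ on each side of $0$, and note that $\sech^2s_i/\tanh s_i=\beta_i$. Thus $\cE_*(f)\ge\int f^2\,d\nu$ on a subspace of codimension one.

Let $\Omega$ be the disjoint union of $k-1$ such cylinders, one for each pair $(\rho_{2i-1},\rho_{2i})$. Then $\cE_*(f)\ge\int f^2\,d\nu$ on a subspace of codimension $k-1$, and on this subspace $\|f\|_{H^1}^2=O(\cE_*(f))$. As in \eqref{eq:collar}, we may spread the end masses over thin collars with arbitrarily small loss. This turns $\nu$ into the area measure of a smooth, rotationally symmetric conformal metric, and it leaves $\cE_*$ unchanged. Hence we can arrange that
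\[\lambda^*\ge(1-\delta/2)\sum_{i=1}^{2k-2}\Big(\rho_i+\frac1{\rho_i}\Big).\]
Proposition \ref{prop:real} now gives a graph with $k-1$ planar components. Join the components in a chain by edges between leaves. This keeps the graph planar, respects the degree bounds, and does not decrease $\lambda_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} O. Amini and D. Cohen-Steiner, A transfer principle and applications to eigenvalue estimates for graphs, \emph{Comment. Math. Helv.} 93 (2018), 203--223.

\bibitem{GNS} A. Grigor'yan, N. Nadirashvili and Y. Sire, A lower bound for the number of negative eigenvalues of Schr\"odinger operators, \emph{J. Differential Geom.} 102 (2016), 395--408.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962), 3125--3131.

\bibitem{Has} A. Hassannezhad, Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem, \emph{J. Funct. Anal.} 261 (2011), 3419--3436.

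\bibitem{HM} A. Hassannezhad and L. Miclo, Higher order Cheeger inequalities for Steklov eigenvalues, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 43--88.

\bibitem{Hay} T. P. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, \emph{Proc. 47th IEEE FOCS} (2006), 39--46.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{HHW} B. Hua, Y. Huang and Z. Wang, First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 178.

\bibitem{Kar} M. Karpukhin, Index of minimal spheres and isoperimetric eigenvalue inequalities, \emph{Invent. Math.} 223 (2021), 335--377.

\bibitem{KNPP} M. Karpukhin, N. Nadirashvili, A. V. Penskoi and I. Polterovich, An isoperimetric inequality for Laplace eigenvalues on the sphere, \emph{J. Differential Geom.} 118 (2021), 313--333.

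\bibitem{KLPT} J. A. Kelner, J. R. Lee, G. N. Price and S.-H. Teng, Metric uniformization and spectral bounds for graphs, \emph{Geom. Funct. Anal.} 21 (2011), 1117--1143.

\bibitem{KS} B. Kolbe and J. Spalding-Jamieson, On eigenvalue bounds for bounded genus graphs and minor-free graphs, arXiv:2608.27179.

\bibitem{LZ} H. Lin and D. Zhao, The first Steklov eigenvalue of planar graphs and beyond, \emph{J. Lond. Math. Soc.} (2) 112 (2025), Paper No. e70238.

\bibitem{Nad} N. Nadirashvili, Berger's isoperimetric problem and minimal immersions of surfaces, \emph{Geom. Funct. Anal.} 6 (1996), 877--897.

\bibitem{NS} S. Nayatani and T. Shoda, Metrics on a closed surface of genus two which maximize the first eigenvalue of the Laplacian, \emph{C. R. Math. Acad. Sci. Paris} 357 (2019), 84--98.

\bibitem{ST} D. A. Spielman and S.-H. Teng, Spectral partitioning works: planar graphs and finite element meshes, \emph{Linear Algebra Appl.} 421 (2007), 284--305.

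\bibitem{ZZ} X. Zhan and J.-X. Zhou, A transfer principle for Steklov eigenvalue estimates of graphs, arXiv:2608.17264.

\end{thebibliography}

\end{document}
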